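\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LCH}{\mathit{LCH}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title{The word problem in Legendrian contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Legendrian contact homology of every Legendrian link in $\mathbb{R}^3$, with fully noncommutative coefficients over $\mathbb{Z}/2\mathbb{Z}$, has solvable word problem. A single algorithm decides whether a cycle in the Chekanov-Eliashberg algebra is a boundary, and more generally whether a one-sided linear system over the homology algebra has a solution. For a fixed link it runs in polynomial time. One can also decide whether a class is invertible, whether it is detected by a finite-dimensional representation, and whether a knot has the contact homology of the unknot. The proof cuts a front along vertical lines and reglues representations of the pieces. Finally, we show that these homology algebras need not be finitely generated: the Whitehead double of the trefoil is an example.
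\end{abstract}

\section{Introduction}

\subsection{Computing with the Chekanov-Eliashberg invariant}

A link $K\subset\mathbb{R}^3$ is Legendrian if the contact form $dz-y\,dx$ vanishes along it. The work of Chekanov \cite{Chekanov} and Eliashberg \cite{Eliashberg} attaches to a diagram of $K$ a finitely generated differential graded algebra (DGA). Its homology, the Legendrian contact homology of $K$, depends only on the Legendrian isotopy class. We work over $\F=\mathbb{Z}/2\mathbb{Z}$ with the fully noncommutative version $\A(K)$ of this DGA \cite{NR,EN}, in which each component of $K$ contributes an invertible generator $t$ that is not assumed to commute with the others. We write $\LCH(K)$ for its homology. Chekanov's algebra $Ch(K)$ is obtained by setting each $t$ equal to $1$.

The differential can be read off from a diagram, but the homology is much less accessible. To show that a cycle is not a boundary one has to exclude primitives of every length. For an abstract DGA of this shape no algorithm can do so, since every finitely presented algebra is the degree zero homology of one. Manolescu and Rozenblyum \cite{MR} have shown that comparing two such DGAs is undecidable as well. Most applications therefore pass to linearizations, to Ng's characteristic algebra \cite{Ng}, or to finite-dimensional representations \cite{NR}. Finite-dimensional methods can miss everything: Shonkwiler and Vela-Vick \cite{SV} and Sivek \cite{Sivek-tb} found knots for which only infinite-dimensional representations, built by hand, show that $1\neq0$ in homology. The full homology is understood in special cases, notably for rainbow closures of positive braids, where Casals and Simons \cite{CS} proved that it lies in degree zero.

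Sivek \cite{Sivek} showed that cutting a front along vertical lines presents its DGA as a pushout, and on the strength of this van Kampen theorem he compared the DGA to a fundamental group. Although the word problem is unsolvable for finitely presented groups, Waldhausen \cite{Waldhausen} solved it for the groups of knots. We will prove the corresponding statement for Legendrian contact homology.

\begin{thm*}
There is an algorithm which takes a front for a Legendrian link $K$, together with cycles $x_{ij},b_j\in\A(K)$, and decides whether the equations
\[
\sum_{i=1}^r y_i\,[x_{ij}]=[b_j],\qquad 1\leq j\leq s,
\]
have a solution $y_1,\dots,y_r\in\LCH(K)$. In particular it decides whether a given cycle is a boundary. For a fixed front, its running time is polynomial in the total length of the given cycles.
\end{thm*}

No assumption is made on gradings or on the existence of augmentations. It follows that $\LCH(K)$ has a computable basis with computable multiplication, that its units can be recognized, and that one can decide whether it is isomorphic to the contact homology of the unknot. A variant of the algorithm decides whether a class acts nontrivially in some finite-dimensional representation. If it does, then it does so in a dimension bounded linearly by the length of a cycle representing it.

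One might have hoped to compute $\LCH(K)$ by finding a finite presentation for it. This turns out to be impossible.

\begin{thm*}
Let $K$ be the Legendrian Whitehead double of the right-handed trefoil with $tb=1$. Then neither $\LCH(K)$ nor the homology of $Ch(K)$ is finitely generated as an algebra.
\end{thm*}

Pushouts of algebras have no normal form in general, so we use the van Kampen theorem at the level of representations. A representation of any dimension is glued together from local structures on the elementary pieces of a front, and each piece carries only finitely many indecomposable structures. The complexity lies in the gluing maps, which can be chosen freely. We turn the word problem into a question about finitely many vectors subject to local linear conditions. Neighboring pieces exchange constraints on these vectors until nothing new is learned, and we then construct gluing maps which realize whatever has not been excluded.

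Several ingredients have earlier sources. Proposition \ref{pro:criterion} extends Dimitroglou Rizell's theorem \cite{DR} that the homology injects into the characteristic algebra. The description of representations by flags is modeled on \cite{STZ,NRSSZ}. The normal form on a dividing line is Barannikov's \cite{Barannikov}, and its behavior at a crossing underlies the theory of normal rulings \cite{CP,Fuchs,HR}. The exchange of constraints is in the spirit of the Nelson-Oppen method for combining decision procedures \cite{NO}, as extended by Ghilardi \cite{Ghilardi}.

The word problem theorem also holds for long knots with Chekanov's original coefficients (Remark \ref{rem:long}). We do not prove it for the quotient $Ch(K)$ of a closed knot; see Question \ref{que:closed}.

\subsection{The algebra of a plat front}\label{sec:plat}

A \emph{plat} on $n=2p$ strands is a front consisting, from left to right, of a stack of $p$ left cusps, a sequence of crossings $c_1,\dots,c_m$, and a stack of right cusps $z_1,\dots,z_p$. We number the strands from top to bottom and suppose that $c_j$ exchanges strands $k_j$ and $k_j+1$. Draw vertical dividing lines numbered $0,\dots,m$, with $c_j$ between lines $j-1$ and $j$. They cut the front into \emph{pieces} $0,\dots,m+1$, so that line $j$ separates pieces $j$ and $j+1$.

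Place a base point on every right cusp. The resulting DGA $\A$ is freely generated over $\F$ by the $c_j$, the $z_i$, and invertible cycles $u_1,\dots,u_p$. To describe its differential, let $W_j$ be the strictly upper triangular $n\times n$ matrix whose $(a,b)$ entry counts the half-disks to the left of line $j$ which end on strands $a$ and $b$. In the notation of \cite{Sivek} this entry is $w(\rho_{ab})$. Write $e_{ab}$ for the matrix units. Let $P_j$ be the identity matrix with the block $\left(\begin{smallmatrix}c_j&1\\1&0\end{smallmatrix}\right)$ substituted in rows and columns $k,k+1$, where $k=k_j$. The disk counts of \cite{Ng,Sivek} then read
\begin{equation}\label{eq:dga}
\begin{aligned}
W_0&=\textstyle\sum_i e_{2i-1,2i}, & \partial c_j&=(W_{j-1})_{k,k+1},\\
W_j&=P_j^{-1}\bigl(W_{j-1}+(\partial c_j)e_{k,k+1}\bigr)P_j,\quad & \partial z_i&=u_i+(W_m)_{2i-1,2i}.
\end{aligned}
\end{equation}
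We get $\A(K)$ by setting all but one of the $u_i$ on each component equal to $1$, and $Ch(K)$ by setting all of them equal to $1$. Gradings play no role in what follows, and we ignore them.

\begin{example}\label{exa:trefoil}
The right-handed trefoil with $tb=1$ is the plat with $n=4$, $m=3$ and $k_1=k_2=k_3=2$. The crossings are cycles, and
\[
\partial z_1=u_1+c_1+c_3+c_1c_2c_3,\qquad \partial z_2=u_2+c_1+c_3+c_3c_2c_1.
\]
\end{example}

Two standard facts allow us to work with $\A$. First, any front can be brought into plat form by explicit Reidemeister moves, and these give an explicit stable tame isomorphism of DGAs \cite{Chekanov,Ng,EN}. In particular they give quasi-isomorphisms in both directions which are inverse on homology. Second, sliding a base point $u$ through a crossing changes the DGA by the isomorphism which multiplies that generator on one side by $u^{\pm1}$ \cite[Section 2]{NR}. Once the base points on each component have been brought together, only their product appears in the differential. Thus $\A$ is the free product of the DGA $\A(K)$ of the plat with the group algebra of a free group. For an arbitrary front we can therefore construct DGA morphisms
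\begin{equation}\label{eq:reduction}
\A(K)\xrightarrow{\ \kappa\ }\A\xrightarrow{\ \kappa'\ }\A(K)
\end{equation}
such that $\kappa$ is a quasi-isomorphism followed by a split inclusion of DGAs, and $\kappa'\kappa$ is the identity on homology.

Elements of these algebras will be given as expressions built from $0$, $1$, the generators and the inverses of base points, using sums, products and parentheses. The \emph{length} of an expression is its number of symbols. Applying a fixed morphism such as $\kappa$ multiplies lengths by at most a constant.

\section{Representations and boundaries}

In this section we use only that $\A$ is freely generated by some invertible cycles and a list of further generators, the differential of each involving only the invertible cycles and earlier generators.

\begin{defn}
A \emph{dg module} is a left $\A$-module $M$ with a linear map $\delta$ such that $\delta^2=0$ and $\delta(av)=(\partial a)v+a\,\delta v$. A \emph{representation} is a dg module with $\delta=0$. Equivalently, it is an $\F$-vector space $V$, of any dimension, with a unital algebra map $\varphi:\A\to\End(V)$ satisfying $\varphi\circ\partial=0$.
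\end{defn}

Thus representations are the modules over the characteristic algebra. The next lemma is a form of homotopy transfer.

\begin{lem}\label{lem:acyclic}
Every dg module $M$ is a submodule of an acyclic dg module $\widehat M$ with $\delta\widehat M\subset M$. The quotient $\widehat M/M$ is a representation, isomorphic to $H(M)$ as a vector space.
\end{lem}
\begin{proof}
Let $V=H(M)$, and let $\iota:V\to M$ be a linear choice of representing cycles. Put $\widehat M=M\oplus V$ and extend $\delta$ by $\delta v=\iota v$ for $v\in V$. The cycles of $\widehat M$ are those of $M$, and each is now a boundary, so $\widehat M$ is acyclic.

We extend the action from $M$ to $\widehat M$ one generator at a time, beginning with the invertible ones and keeping the Leibniz rule. Let $g$ be the next generator. For $v\in V$ the element $(\partial g)v+g\,\delta v$ of $\widehat M$ is already defined, since $\delta v\in M$. It is a cycle, because $\delta$ sends each of its two terms to $(\partial g)\delta v$. Define $gv$ to be a primitive of it, chosen linearly in $v$. The Leibniz rule then holds for $g$.

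If $g$ is one of the invertible cycles, the operator just defined commutes with $\delta$ and is bijective on $M$, hence on $H(M)$. Since $\delta$ induces an isomorphism $\widehat M/M\to H(M)$, the operator is also bijective on $\widehat M/M$. It is therefore bijective on $\widehat M$, and we let $g^{-1}$ act by its inverse.
\end{proof}

\begin{defn}
A \emph{twisted complex} is a strictly upper triangular $r\times r$ matrix $D$ over $\A$ with $\partial D=D^2$. It makes the space $\A^r$ of row vectors into a dg module $M_D$, with $\delta y=\partial y+yD$.
\end{defn}

\begin{prop}\label{pro:criterion}
A cycle $x\in M_D$ is a boundary if and only if, for every representation $(V,\varphi)$ and every column $v\in V^r$,
\begin{equation}\label{eq:implication}
\varphi(D)v=0\quad\Longrightarrow\quad\varphi(x)v=0.
\end{equation}
\end{prop}
\begin{proof}
If $x=\partial y+yD$ then $\varphi(x)=\varphi(y)\varphi(D)$, which gives \eqref{eq:implication}.

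Conversely, apply Lemma \ref{lem:acyclic} to $M=M_D$, and let $V=\widehat M/M$. The operator $\delta+D$ on the space $\widehat M^r$ of columns has square zero because $\partial D=D^2$. It is acyclic because $\widehat M$ is acyclic and $D$ is strictly triangular. The column $\mu$ whose entries are the standard basis elements of $M$ satisfies $\delta\mu=D\mu$. Hence $\mu=\delta\nu+D\nu$ for some $\nu\in\widehat M^r$. The image $v\in V^r$ of $\nu$ satisfies $\varphi(D)v=0$, so \eqref{eq:implication} says that $x\nu\in M$. Finally $\partial x=xD$, and therefore
\[
\delta(x\nu)=xD\nu+x\,\delta\nu=x\mu=x.\qedhere
\]
\end{proof}

\begin{example}\label{exa:system}
Let $X$ be an $r\times s$ matrix of cycles and $b$ a row of $s$ cycles. Take $D=\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)$ and $x=(0,b)$. Since $\delta(y,y')=(\partial y,\partial y'+yX)$, the cycle $x$ is a boundary exactly when the system $y[X]=[b]$ is solvable in homology. Condition \eqref{eq:implication} becomes $\ker\varphi(X)\subset\ker\varphi(b)$, which says that $y\varphi(X)=\varphi(b)$ is solvable in $\End(V)$. So a linear system is solvable in homology if and only if it is solvable in every representation. The case $X=0$ is the injectivity of the homology into the characteristic algebra, proved in \cite{DR} for free algebras by means of Cohn's weak algorithm.
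\end{example}

\section{Bordered representations}

From now on $\A$ is the DGA \eqref{eq:dga} of a fixed plat. Each structure defined in this section is a vector space with some distinguished operators and subspaces. A morphism is a linear map which commutes with the operators and maps each subspace into the corresponding one. Direct sums may be infinite, and each class of structures is closed under direct sums and summands.

\subsection{The complex on a dividing line}

A \emph{flag} in a vector space $E$ is a finite chain $0=F_0\subset F_1\subset\dots\subset F_n=E$, in which repetitions are allowed. A basis is \emph{adapted} to $F$ if each $F_a$ is spanned by part of it, and the \emph{level} of a basis vector is the least $a$ for which it lies in $F_a$. An operator $d$ \emph{lowers} $F$ if $dF_a\subset F_{a-1}$ for all $a\geq1$.

\begin{defn}
A \emph{line complex} is a triple $(E,d,F)$ in which $\ker d=\im d$ and $d$ lowers the $n$-step flag $F$. For $1\leq a<b\leq n$, the \emph{bar} $\beta_{ab}$ is the line complex with adapted basis $f_a,f_b$, of levels $a$ and $b$, and with $df_b=f_a$.
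\end{defn}

We call a linear map a \emph{partial matching} of given bases if it sends each basis vector to zero or to a basis vector, and no basis vector is hit twice. We need Barannikov's normal form \cite{Barannikov} without any finiteness assumption on $E$.

\begin{lem}\label{lem:bars}
If $d^2=0$ and $d$ lowers a flag $F$, then $d$ is a partial matching in some basis adapted to $F$. In particular every line complex is a direct sum of bars. The number of copies of each bar does not depend on the decomposition.
\end{lem}
\begin{proof}
Let $Z=\ker d$ and $B=\im d$. The space $B$ carries the two flags $B\cap F_a$ and $dF_b$. As for any pair of flags, choosing a complement $B_{ab}$ to
\[
(F_{a-1}\cap dF_b)+(F_a\cap dF_{b-1})\quad\text{in}\quad F_a\cap dF_b
\]
gives a decomposition $B=\bigoplus B_{ab}$ which splits both. Choose a basis of each $B_{ab}$ and lift it under $d$ to $F_b$. Add, for each $a$, a basis of a complement to $(Z\cap F_{a-1})+(B\cap F_a)$ in $Z\cap F_a$.

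By induction on $l$, the chosen cycles with $a\leq l$ form a basis of $Z\cap F_l$. The lifts with $b\leq l$ map to a basis of $dF_l$. Together they form a basis of $F_l$, as required. If $Z=B$, the result is a decomposition into bars. In any such decomposition the number of copies of $\beta_{ab}$ is the dimension of the quotient of the two displayed spaces.
\end{proof}

\subsection{Cusps and crossings}

Given a flag $F$, we say that a subspace $G$ is \emph{opposite to $F_k$} if $G\cap F_k=F_{k-1}$ and $G+F_k=F_{k+1}$.

\begin{defn}
The \emph{local structures} on the pieces of the plat are as follows.
\begin{enumerate}
\item On piece $0$, a local structure is a space $E=V^n$ together with the operators $e_{ab}$, that is, a module over $\mathrm{Mat}_n(\F)$. It restricts to a line complex on line $0$, with $d=W_0$ and with the standard flag $F^0_a=V^a\oplus0$.
\item On piece $j$, for $1\leq j\leq m$, it is a pair of line complexes $(E,d,F^{j-1})$ and $(E,d,F^j)$ with the same $E$ and $d$. The two flags must agree except at $k=k_j$, where $F^j_k$ is opposite to $F^{j-1}_k$. The two complexes are its restrictions to lines $j-1$ and $j$.
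\item On piece $m+1$, it is a line complex $(E,d,F^m)$, its restriction to line $m$, together with subspaces $G_i$ opposite to $F^m_{2i-1}$ for $1\leq i\leq p$. We require $d$ to induce isomorphisms $F^m_{2i}/F^m_{2i-1}\to F^m_{2i-1}/F^m_{2i-2}$.
\end{enumerate}
An \emph{atom} is a nonzero indecomposable local structure, considered up to isomorphism.
\end{defn}

\begin{prop}\label{pro:atoms}
Every local structure is a direct sum of atoms, and every atom has dimension at most $\max(n,4)$. In particular the atoms of each piece form a finite list which can be computed.
\end{prop}
\begin{proof}
It suffices to find a decomposition into summands of dimension at most $\max(n,4)$. On piece $0$, every structure is a sum of copies of $\F^n$. On piece $m+1$, choose a basis for a complement to $F^m_{2i-2}$ in each $G_i$. The planes spanned by $v$ and $dv$, as $v$ runs over these bases, give the decomposition.

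Now consider a crossing, and write $F$ and $F'$ for the two flags. Decompose $(E,d,F)$ into bars, and let $E_l$ be the span of the basis vectors of level $l$. Since $F_{k+1}=F_k+F'_k$ we have $dF_{k+1}\subset F_{k-1}$, so the bar $\beta_{k,k+1}$ does not occur. The only further datum is $F'_k$, which is the sum of $F_{k-1}$ and the graph of a linear map $c:E_{k+1}\to E_k$.

Fix $l\in\{k,k+1\}$, and list the types of bar which contain a vector $f_l$ in the order
\[
\beta_{l-1,l},\ \dots,\ \beta_{1,l},\ \beta_{l,n},\ \dots,\ \beta_{l,l+1}.
\]
From each of these to each later one there is a morphism with $f_l\mapsto f_l$. It sends the other basis vector to the other basis vector if the two bars lie in the same half of the list, and to zero otherwise. Give $E_l$ the flag whose steps are spanned by the vectors $f_l$ from final segments of the list. An automorphism of $E_l$ which carries each step onto itself is block triangular with invertible diagonal blocks. Using the morphisms above, it extends to an automorphism of $(E,d,F)$ which is the identity on all bars not in the list.

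No bar of our decomposition appears in the lists for both $k$ and $k+1$. By applying such automorphisms to the decomposition, we can therefore make the vectors $f_k$ and $f_{k+1}$ into any prescribed adapted bases of $E_k$ and $E_{k+1}$, without changing these two subspaces.

Apply Lemma \ref{lem:bars} to the operator $(v,v')\mapsto(cv',0)$ on $E_k\oplus E_{k+1}$, using the flag of $E_k$ followed by the sums of $E_k$ with the steps of $E_{k+1}$. After projecting the basis vectors outside $E_k$ to $E_{k+1}$, we obtain adapted bases in which $c$ is a partial matching. With these bases, $c$ links each bar to at most one other. The single bars and linked pairs are summands of the local structure, of dimensions $2$ and $4$.
\end{proof}

\begin{example}\label{exa:trefoil-atoms}
Take $n=4$ and $k=2$, and consider atoms whose left restrictions are built from $\beta_{12},\beta_{34},\beta_{13},\beta_{24}$. An atom with one bar exchanges the levels $2$ and $3$. A linked pair splits if some morphism between its two bars sends $f_3$ to $f_2$, since adding that morphism to the identity removes the link. Such a morphism exists for every pair except $\beta_{12}\oplus\beta_{34}$. This last pair restricts to $\beta_{12}\oplus\beta_{34}$ on both sides, so it is an atom. It is the local model for a switch in a normal ruling.
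\end{example}

\subsection{The van Kampen theorem for representations}

\begin{prop}\label{pro:glue}
Representations of $\A$ on $V$ correspond bijectively to choices of flags $F^1,\dots,F^m$ and subspaces $G_1,\dots,G_p$ in $E=V^n$ which, together with $d=W_0$ and $F^0$, form a local structure on every piece. The correspondence respects direct sums.
\end{prop}
\begin{proof}
Start with arbitrary operators $\varphi(c_j)$ and $\varphi(z_i)$ on $V$. Set $Q_j=\varphi(P_1\cdots P_j)$ and $F^j=Q_jF^0$. For $v,v'\in V$, write $(v',v)_k\in V^n$ for the vector with entries $v',v$ in positions $k,k+1$ and zeros elsewhere. For $k=k_j$ we then have the first of the formulas
\begin{equation}\label{eq:graphs}
\begin{aligned}
Q_{j-1}^{-1}F^j_k&=F^0_{k-1}\oplus\{(\varphi(c_j)v,v)_k\mid v\in V\},\\
Q_m^{-1}G_i&=F^0_{2i-2}\oplus\{(\varphi(z_i)v,v)_{2i-1}\mid v\in V\},
\end{aligned}
\end{equation}
and we define $G_i$ by the second. Every subspace opposite to $F^0_k$ is given in this way by a unique operator. By induction on $j$, the choices of operators correspond bijectively to the choices of flags and subspaces which satisfy the conditions not involving $d$.

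Suppose that $Q_{j-1}^{-1}dQ_{j-1}=\varphi(W_{j-1})$, as is true for $j=1$. Then \eqref{eq:dga} gives
\[
Q_j^{-1}dQ_j=\varphi(W_j)+\varphi(\partial c_j)e_{k+1,k}.
\]
Thus $d$ lowers $F^j$ if and only if $\varphi(\partial c_j)=0$, and in that case the induction continues. The relation $\varphi(\partial z_i)=0$ forces $\varphi(u_i)=\varphi(W_m)_{2i-1,2i}$. This operator is invertible exactly when $d$ induces an isomorphism $F^m_{2i}/F^m_{2i-1}\to F^m_{2i-1}/F^m_{2i-2}$.
\end{proof}

Suppose now that we are given a local structure on each piece, and on each line an arbitrary isomorphism between the two restrictions. Since the pieces are arranged in a row, we can use these isomorphisms to transport all of the structures to the space of piece $0$. Proposition \ref{pro:glue} then produces a representation, which we say is obtained by \emph{gluing}.

\begin{defn}
An atom of piece $j$ is \emph{live} if it is a summand of the local structure on piece $j$ of some representation. It is \emph{finitely live} if that representation can be taken finite-dimensional.
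\end{defn}

For a fixed plat these are just two finite sets. The following lemma is needed only to make our algorithms uniform in the plat.

\begin{lem}\label{lem:live}
The sets of live and of finitely live atoms can be computed.
\end{lem}
\begin{proof}
Call a set $S$ of atoms \emph{balanced} if, on each line $j$, the same types of bar occur in the atoms of $S$ on piece $j$ as in those on piece $j+1$. The set of live atoms is balanced, by Lemma \ref{lem:bars} and Proposition \ref{pro:atoms}. Conversely, given a balanced set, take on each piece the sum of countably infinitely many copies of each of its atoms in $S$. The two restrictions to any line are isomorphic, so these structures can be glued. Hence the live atoms form the largest balanced set, which is found by a finite search.

Similarly, nonnegative integer multiplicities for the atoms come from a finite-dimensional representation if and only if they give every bar the same multiplicity on the two sides of each line. These equations are linear and homogeneous. An atom is therefore finitely live exactly when they have a nonnegative rational solution in which its multiplicity is positive, and linear programming decides this.
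\end{proof}

\section{The word problem}

\subsection{Local systems of conditions}

\begin{defn}
A \emph{system of conditions} $\Sigma$ on unknown vectors $v_1,\dots,v_N\in E$ is a finite list of statements of the forms
\[
v+v'=v'',\qquad e_{ab}v=v',\qquad v\in F^j_a,\qquad v\in G_i,
\]
where $v,v',v''$ are among the unknowns. We assign the first two kinds to piece $0$, the third to piece $j$, and the last to piece $m+1$. We write $\Sigma_j$ for the conditions assigned to piece $j$.
\end{defn}

The system $\Sigma$ makes sense in any representation, and $\Sigma_j$ makes sense in any local structure on piece $j$. The solutions form a subspace of $E^N$, and morphisms carry solutions to solutions.

\begin{lem}\label{lem:translate}
Given a square matrix $D$ and a row $x$ over $\A$, of total length $\ell$, one can construct a system $\Sigma$ such that a representation satisfies \eqref{eq:implication} if and only if $v_1=0$ in each of its solutions of $\Sigma$. For a fixed plat, $\Sigma$ has $O(\ell)$ unknowns and conditions.
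\end{lem}
\begin{proof}
Identify $V$ with $F^0_1\subset E$. Say that a system with two distinguished unknowns \emph{expresses} $a\in\A$ if, in every representation, the values of these two unknowns on its solutions are exactly the pairs $(v,\varphi(a)v)$ with $v\in V$. From systems expressing $a$ and $b$ we get systems expressing $a+b$ and $ab$ by adding a bounded number of unknowns and conditions. Exchanging the two distinguished unknowns expresses an inverse. So it suffices to express the generators.

Suppose that $c_1,\dots,c_{j-1}$ have been expressed. Then so have the entries of $P_1\cdots P_{j-1}$, and using the $e_{ab}$ we can describe the graph of $Q_{j-1}$ by a system. By \eqref{eq:graphs}, we have $v'=\varphi(c_j)v$ if and only if $Q_{j-1}(v',v)_k\in F^j_k$. This expresses $c_j$. The second line of \eqref{eq:graphs} expresses $z_i$ in the same way. Finally, $u_i$ acts as $(W_m)_{2i-1,2i}$, which is a polynomial in the $c_j$.

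Now let $\Sigma$ say that $v\in V^r$, that $\varphi(D)v=0$, and that $v_1=\varphi(x)v$, where $v_1$ is a further unknown.
\end{proof}

\subsection{Exchanging constraints and regluing}

The next proposition is the heart of the paper.

\begin{prop}\label{pro:algorithm}
There is an algorithm which, given a plat and a system $\Sigma$ in $N$ unknowns, decides whether some representation contains a solution with $v_1\neq0$. For a fixed plat it runs in polynomial time. The same holds with ``finite-dimensional representation'' in place of ``representation.'' In that case a solution, if one exists, can be found in dimension $O(N)$.
\end{prop}
\begin{proof}
In the finite-dimensional case, read ``finitely live'' for ``live'' throughout, and consider only finite-dimensional representations. We apply linear maps to $N$-tuples entrywise.

\emph{The algorithm.} For each piece $j$ and each live atom $X$ of that piece we keep a subspace $U_j(X)\subset X^N$. Initially it is the space of solutions of $\Sigma_j$. Let $j$ and $j'$ be adjacent pieces, in either order, and regard their atoms as complexes on the line between them. For each bar $\beta$, put
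\[
T(\beta)=\sum_X\ \sum_{f:X\to\beta}f\bigl(U_j(X)\bigr)\ \subset\ \beta^N,
\]
where $X$ runs over the live atoms of piece $j$ and $f$ over the morphisms of line complexes. A \emph{refinement} replaces each $U_{j'}(X')$ by
\begin{equation}\label{eq:refine}
\{\xi\in U_{j'}(X')\mid g(\xi)\in T(\beta)\text{ for all }\beta\text{ and all }g:X'\to\beta\}.
\end{equation}
Perform refinements until none of them changes anything. The algorithm answers ``yes'' if the atom $\F^n$ of piece $0$ is live and $U_0(\F^n)$ contains a tuple with nonzero first entry, and ``no'' otherwise.

For a fixed plat, the atoms, bars and morphisms form a fixed finite set. The total dimension of the spaces $U_j(X)$ is $O(N)$, so it drops at most $O(N)$ times. Each refinement is a computation in linear algebra in dimension $O(N)$. This proves the bound on the running time.

\emph{If a solution exists, the answer is yes.} Let $\xi\in E^N$ solve $\Sigma$ in some representation. We claim that at every stage $h(\xi)\in U_j(X)$, for every $j$ and every morphism $h:E\to X$ of local structures on piece $j$ with $X$ a live atom. This is clear at the start. Consider a refinement from $j$ to $j'$, and morphisms $h:E\to X'$ on piece $j'$ and $g:X'\to\beta$ on the line. By Proposition \ref{pro:atoms} we can write $E=\bigoplus X_\lambda$ on piece $j$, where the $X_\lambda$ are live atoms. Then $\xi$ is a finite sum of components $\xi_\lambda$, and the claim applied to the projections gives $\xi_\lambda\in U_j(X_\lambda)$. The restriction of $gh$ to each $X_\lambda$ is a morphism of line complexes, so
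\[
g(h(\xi))=\sum_\lambda gh(\xi_\lambda)\in T(\beta).
\]
Thus $h(\xi)$ survives the refinement, which proves the claim. If the first entry of $\xi$ is nonzero, then it has a nonzero component in some summand $\F^n$ on piece $0$, and the answer is yes.

\emph{If the answer is yes, a solution exists.} Using the final subspaces, define a local structure on piece $j$ by
\[
L_j=\bigoplus_X X^{\oplus\dim U_j(X)}.
\]
Let $\xi_j\in L_j^N$ be a tuple whose components in the copies of $X$ run through a basis of $U_j(X)$. Then $\xi_j$ solves $\Sigma_j$, and the first entry of $\xi_0$ is nonzero.

Let $j$ and $j'$ be adjacent. By construction, $T(\beta)$ is the set of images of $\xi_j$ under morphisms of line complexes $L_j\to\beta$. Decompose $L_{j'}$ into bars on this line. Since \eqref{eq:refine} changes nothing, the component of $\xi_{j'}$ in each bar $\beta$ lies in $T(\beta)$. Hence some morphism of line complexes $L_j\to L_{j'}$ sends $\xi_j$ to $\xi_{j'}$.

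For each live atom choose a representation in which it is a summand, and let $\Omega$ be the direct sum of $N\max(n,4)$ copies of each of these representations. We also write $\Omega$ for its space $E$. For every $j$, the structure $L_j$ is a summand of $\Omega$ on piece $j$, so we may regard $\xi_j$ as an element of $\Omega^N$. Composing the morphisms above with projections and inclusions, we find endomorphisms $f$ and $g$ of the complex of $\Omega$ on line $j$ such that
\[
f(\xi_j)=\xi_{j+1},\qquad g(\xi_{j+1})=\xi_j.
\]
These need not be invertible, but after doubling $\Omega$ we can correct this as in Whitehead's lemma. The map
\[
\alpha_j(a,b)=\bigl(b+fa,\ a+g(b+fa)\bigr)
\]
is a composition of two shears and an exchange of factors. It is therefore an automorphism of the complex of $\Omega\oplus\Omega$ on line $j$, and it sends $(\xi_j,0)$ to $(\xi_{j+1},0)$.

Now give each piece the local structure of $\Omega\oplus\Omega$, and glue along line $j$ by $\alpha_j$. In the resulting representation the tuples $(\xi_j,0)$ are all identified. Their common value solves every $\Sigma_j$, and its first entry is nonzero. The new representation has the same dimension as $\Omega\oplus\Omega$, which is $O(N)$ in the finite-dimensional case.
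\end{proof}

We can now prove the first theorem of the introduction, in a slightly stronger form.

\begin{thm}\label{thm:main}
There is an algorithm which, given a front for a Legendrian link $K$, a twisted complex $D$ over $\A(K)$, and a cycle $x\in M_D$, decides whether $x$ is a boundary. For a fixed front it runs in time polynomial in the total length of $D$ and $x$. In particular it solves the word problem in $\LCH(K)$, and decides the solvability of linear systems $y[X]=[b]$ over $\LCH(K)$.
\end{thm}
\begin{proof}
Apply the morphism $\kappa$ of \eqref{eq:reduction} to $D$ and $x$. This does not affect whether $x$ is a boundary. Indeed, a quasi-isomorphism of DGAs induces one on $M_D$, by the five lemma and the triangularity of $D$. A split inclusion of DGAs induces a split inclusion of complexes.

Over $\A$, Proposition \ref{pro:criterion} reduces the question to the implication \eqref{eq:implication}. Lemma \ref{lem:translate} converts this into a system of conditions, and Proposition \ref{pro:algorithm} decides it. Linear systems are the special case described in Example \ref{exa:system}.
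\end{proof}

Reflecting a plat in a horizontal line reverses every word in \eqref{eq:dga}, so the theorem applies equally to systems with the unknowns on the right. When a primitive or a solution exists, it can of course be found by enumeration.

\subsection{Other decision problems}

\begin{cor}\label{cor:decide}
From a front for $K$ one can enumerate a basis of $\LCH(K)$ and expand any class in that basis. One can also decide
\begin{enumerate}
\item whether a given class is invertible;
\item whether a given twisted complex is acyclic;
\item whether $\dim\LCH(K)\leq q$, for a given integer $q\geq0$.
\end{enumerate}
\end{cor}
\begin{proof}
Linear dependence over $\F$ amounts to finitely many instances of the word problem. So we can list the cycles and keep those whose classes are independent of the earlier ones. Any given class eventually lies in the span of those kept.

For (1), decide whether $y[x]=1$ has a solution. If so, find one and test whether $[x]y=1$.

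For (2), let $\mu_1,\dots,\mu_r$ be the standard basis of $M_D$. For $i=r,\dots,1$ in turn, look for $\nu_i\in M_D$ with
\[
\delta\nu_i=\mu_i+\sum_{j>i}D_{ij}\nu_j.
\]
The right side is a cycle, by the previous equations and $\partial D=D^2$. If at some step it is not a boundary, then $M_D$ is not acyclic. Otherwise the module map $\mu_i\mapsto\nu_i$ is a contraction.

For (3), we run two searches in parallel. The first looks for $q+1$ independent classes. The second looks for a dg module $\A(K)\oplus\F^{q'}$ with $q'\leq q$, containing $\A(K)$ as a submodule, such that $\delta$ takes values in $\A(K)$ and $\delta\nu=1$ for some element $\nu$. Such a structure is specified by finitely many elements, subject to finitely many identities. If $\dim\LCH(K)\leq q$, it exists by Lemma \ref{lem:acyclic}. If it exists, then every cycle $x=\delta(x\nu)$ is homologous in $\A(K)$ to an element of $\delta(\F^{q'})$, so $\dim\LCH(K)\leq q$. Hence exactly one search succeeds.
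\end{proof}

The standard unknot has $\LCH=\F$, so part (3) decides whether a knot has the contact homology of the unknot. Part (2), applied to a mapping cone, decides whether a morphism of twisted complexes is a quasi-isomorphism.

\begin{rem}\label{rem:long}
Let $K$ be a knot in plat form, with its base point at $z_1$. The subalgebra of $\A(K)$ generated by the $c_j$ and $z_2,\dots,z_p$ has no base point. It is the type A algebra \cite{Sivek} of the long knot obtained by deleting $z_1$. In any representation of it, $\varphi(W_m)$ is conjugate to $W_0$ and hence acyclic. All of its $2\times2$ diagonal blocks after the first are acyclic, so the first is too, which means that $\varphi(W_m)_{12}$ is invertible. Thus every representation extends to $\A(K)$. By Proposition \ref{pro:criterion}, a cycle is then a boundary over the subalgebra if and only if it is one over $\A(K)$. So Theorem \ref{thm:main} also holds for long knots with no base point.
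\end{rem}

For a closed knot, the relation $t=1$ is a condition on the monodromy around the whole knot, and regluing does not preserve it. Our argument therefore leaves the following open.

\begin{question}\label{que:closed}
Is the word problem solvable in the homology of $Ch(K)$ for every Legendrian knot $K$?
\end{question}

\subsection{Finite-dimensional representations}

\begin{thm}\label{thm:finite}
There is an algorithm which decides whether a linear system $y[X]=[b]$ over $\LCH(K)$ is solvable in every finite-dimensional representation. If a system of length $\ell$ is not, then it is already unsolvable in a representation of dimension at most $C\ell$, where $C$ depends only on the front. If every live atom of some plat for $K$ is finitely live, then a system which is solvable in every finite-dimensional representation is solvable in $\LCH(K)$.
\end{thm}
\begin{proof}
Representations pull back along both morphisms in \eqref{eq:reduction} without changing dimension, and the action of a cycle depends only on its homology class. So we may work over $\A$. The first two assertions then follow from Example \ref{exa:system}, Lemma \ref{lem:translate} and the finite-dimensional case of Proposition \ref{pro:algorithm}. Under the last hypothesis the two algorithms of that proposition are identical, so they give the same answer.
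\end{proof}

Taking $X=0$, we can decide whether a class $[b]$ acts nontrivially in some finite-dimensional representation. Under the last hypothesis every nonzero class does, so that $\LCH(K)$ is residually finite-dimensional.

\begin{example}
For the trefoil of Example \ref{exa:trefoil}, only $\beta_{12}$ and $\beta_{34}$ occur on the first and last lines. Working from left to right, every live atom at a crossing is among those of Example \ref{exa:trefoil-atoms}. The one-dimensional representations with
\[
(c_1,c_2,c_3)=(1,0,0),\quad(1,1,0),\quad(0,0,1)
\]
have switches at all three crossings, at the first only, and at the last only. Between them they contain every one of these atoms which is compatible with the first and last lines. Hence the contact homology of the trefoil is residually finite-dimensional, and finite-dimensional representations detect membership in its finitely generated left ideals.

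The hypothesis fails for the knots of \cite{SV}. Their contact homology is nonzero, but they do not maximize $tb$, so they have no nonzero finite-dimensional representation by \cite[Theorem 1.2]{NR}.
\end{example}

\section{The contact homology of a Whitehead double}

It remains to prove the second theorem of the introduction. Finitely generated free DGAs whose homology is not finitely generated have long been known in homotopy theory \cite{Lemaire}. We will find a small one inside the algebra of a knot.

\subsection{A model algebra}

Let $\B$ be the free DGA on a cycle $y$ and the four entries of a $2\times2$ matrix $B=(b_{ij})$, with
\[
\partial B=YB+BY,\qquad Y=\begin{pmatrix}0&y\\0&0\end{pmatrix}.
\]
Explicitly, $\partial b_{21}=0$, $\partial b_{11}=yb_{21}$, $\partial b_{22}=b_{21}y$ and $\partial b_{12}=yb_{22}+b_{11}y$.

\begin{lem}\label{lem:model}
The algebra $H(\B)$ is not finitely generated.
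\end{lem}
\begin{proof}
Define $\psi:\B\to\F[\lambda,\epsilon]/(\epsilon^2)$ by $\psi(y)=0$ and $\psi(B)=\left(\begin{smallmatrix}\lambda&0\\\epsilon&\lambda\end{smallmatrix}\right)$. Every boundary lies in the ideal generated by $y$, so $\psi$ is defined on homology. Since $\partial(B^r)=YB^r+B^rY$, the entry $(B^r)_{21}$ is a cycle. Its image is $r\lambda^{r-1}\epsilon$. Letting $r$ run over the odd positive integers, we see that $\psi(H(\B))$ is infinite-dimensional.

We claim that $\psi(H(\B))\subset\F\oplus\epsilon\F[\lambda]$. Define algebra maps $\phi,\phi_0:\B\to\F[\lambda,s]$ by
\[
\phi(y)=\phi_0(y)=s,\qquad\phi(B)=\lambda I,\qquad\phi_0(B)=0.
\]
Both vanish on boundaries. Let $h:\B\to\F[\lambda,s^{\pm1}]$ be the linear map with
\[
h(ab)=h(a)\phi_0(b)+\phi(a)h(b)
\]
which sends $b_{21}$ to $\lambda/s$ and the other generators to zero. The maps $\phi+\phi_0$ and $h\circ\partial$ obey this same product rule. Both send $b_{11}$ and $b_{22}$ to $\lambda$ and the other generators to zero, so they are equal. For a cycle $x$, it follows that $\phi(x)=\phi_0(x)$ does not depend on $\lambda$. Setting $s=0$ in $\phi(x)$ gives $\psi(x)$ modulo $\epsilon$, which proves the claim.

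Every finitely generated subalgebra of $\F\oplus\epsilon\F[\lambda]$ is finite-dimensional. Thus the quotient $\psi(H(\B))$ of $H(\B)$ is not finitely generated.
\end{proof}

\subsection{The double of the trefoil}

Write $\sigma_k$ for a crossing of strands $k$ and $k+1$. Two parallel copies of the front in Example \ref{exa:trefoil} form the plat on eight strands with crossings $\sigma_2\sigma_6(\sigma_4\sigma_3\sigma_5\sigma_4)^3\sigma_2\sigma_6$. The Legendrian Whitehead double $K$ has one more crossing, which makes a clasp at the upper pair of right cusps \cite[Section 5]{Sivek}. It is the plat
\[
\sigma_2\sigma_6\,(\sigma_4\sigma_3\sigma_5\sigma_4)^3\,\sigma_2^2\sigma_6.
\]

\begin{thm}\label{thm:double}
The DGA $\B$ is a retract of both $\A(K)$ and $Ch(K)$. Consequently neither of them has finitely generated homology.
\end{thm}
\begin{proof}
Call the first two crossings $y_1$ and $y_2$, and put $Y_i=\left(\begin{smallmatrix}0&y_i\\0&0\end{smallmatrix}\right)$. They are cycles. By \eqref{eq:dga}, the matrix $W_2$ is the direct sum of the two blocks $\left(\begin{smallmatrix}Y_i&I\\0&Y_i\end{smallmatrix}\right)$.

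Arrange each of the next three groups of four crossings in a $2\times2$ matrix, placing them in the order of their occurrence in the positions $(2,1)$, $(1,1)$, $(2,2)$, $(1,2)$. Call these matrices $C_1,C_2,C_3$. The product $P$ of the four matrices $P_j$ in the $i$th group is $\left(\begin{smallmatrix}C_i&I\\I&0\end{smallmatrix}\right)$ on the middle four strands, and the identity elsewhere.

The recursion in \eqref{eq:dga} can be written as $\partial P_j=W_{j-1}P_j+P_jW_j$. By the Leibniz rule we get $\partial P=WP+PW'$, where $W$ and $W'$ are the strictly upper triangular matrices before and after the group. Comparing blocks gives
\[
\partial C_1=Y_1C_1+C_1Y_2,\quad\partial C_2=Y_2C_2+C_2Y_1,\quad\partial C_3=Y_1C_3+C_3Y_2,
\]
and shows that the two $4\times4$ diagonal blocks of $W_{14}$ are
\begin{equation}\label{eq:blocks}
\begin{pmatrix}Y_1&C_1+C_3+C_1C_2C_3\\0&Y_2\end{pmatrix},\qquad
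\begin{pmatrix}Y_1&C_1+C_3+C_3C_2C_1\\0&Y_2\end{pmatrix}.
\end{equation}
Write $w_{ij}$ for the entries of $W_{14}$, and $a,b,c$ for the last three crossings. Then $\partial a=w_{23}$, $\partial b=0$, $\partial c=w_{67}$, and
\begin{align*}
\partial z_1&=u_1+w_{12}(ab+1)+w_{13}b, & \partial z_3&=u_3+w_{56}c+w_{57},\\
\partial z_2&=u_2+(ba+1)w_{34}+bw_{24}, & \partial z_4&=u_4+cw_{78}+w_{68}.
\end{align*}
Here three of the $u_i$ equal $1$ in $\A(K)$, and all four do in $Ch(K)$.

Define an algebra map $\pi$ from either DGA to $\B$ by
\[
y_1,y_2\mapsto y,\quad C_1\mapsto I,\quad C_2\mapsto B,\quad C_3\mapsto0,\quad a,b,u_i\mapsto1,\quad c,z_i\mapsto0.
\]
It commutes with $\partial$ on the $y_i$ and the entries of the $C_i$. It sends both matrices in \eqref{eq:blocks} to $\left(\begin{smallmatrix}Y&I\\0&Y\end{smallmatrix}\right)$, so it sends $w_{23},w_{67}$ to $0$ and $w_{13},w_{24},w_{57},w_{68}$ to $1$. It therefore kills the differentials of $a,b,c$ and the $z_i$, and so it is a DGA morphism.

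Finally, $\partial(C_1C_2)=Y_1C_1C_2+C_1C_2Y_1$. Hence $y\mapsto y_1$ and $B\mapsto C_1C_2$ define a DGA morphism in the other direction, and it is a section of $\pi$. It follows that $\pi$ is surjective on homology, and Lemma \ref{lem:model} completes the proof.
\end{proof}

\end{document}
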